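\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\bbT{{\mathbb T}}
\def\bbE{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\grad{\operatorname{grad}}
\def\Re{\operatorname{Re}}

\begin{document}


\title[]
{A counterexample to uniform Fourier restriction for surfaces in $\bbR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiplicity bounds which give uniform Fourier restriction for affine surface area measure when $p\le 4/3$ give no uniform restriction estimate when $p>16/11$. In particular, they do not imply the Stein-Tomas estimate in any dimension $d\ge 5$.
\end{abstract}

\maketitle

Let $\lambda$ be surface area measure on a compact hypersurface in $\bbR^d$ with nonvanishing Gaussian curvature. The restriction conjecture predicts that
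\begin{equation}\label{restriction}
\|\hat f\|_{L^q(\lambda)}\le C\,\|f\|_p,\qquad q=\frac{d-1}{d+1}\,p',
\end{equation}
for $1\le p<2d/(d+1)$, and the Stein-Tomas theorem establishes this for $p\le 2(d+1)/(d+3)$. Now let $\phi$ be any $C^{(2)}$ function on an open set $\Omega\subset\bbR^{d-1}$, write $\gamma(x)=\big(x,\phi(x)\big)$ and $\Gamma=\gamma(\Omega)$, and take for $\lambda$ the affine surface area measure
\begin{equation*}
d\lambda=|\det H_\phi(x)|^{\frac1{d+1}}\,dx
\end{equation*}
on $\Gamma$. Then \eqref{restriction} is affine invariant, and one can ask for a constant which does not depend on the surface. There is such a constant for convex plane curves \cite{Sj}, but the oscillating examples in \cite{Sj} and \cite{CZ} show that some hypothesis is needed. In \cite{O2} Oberlin assumed bounds on the generic multiplicities of $\grad\phi$ and of the map
\begin{equation*}
\Psi(x_1,\dots,x_d)=\big(\gamma(x_1)-\gamma(x_2),\dots,\gamma(x_1)-\gamma(x_d)\big),\qquad x_l\in\Omega .
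\end{equation*}
He obtained \eqref{restriction} for $p\le 4/3$, with $L^{q,\infty}$ in place of $L^q$ at $p=4/3$, and with $C$ depending on the surface only through these two multiplicities. When $d\ge4$ this is only a part of the Stein-Tomas range. Multiplicity hypotheses do give the whole range of estimates for convolution with $\lambda$ (see \cite{O1} and \cite{G}), so it is natural to expect that they also give the rest of the Stein-Tomas theorem. They do not:

\medskip
\noindent{\bf Theorem.} {\sl
Suppose $d\ge3$ and $p>16/11$. There is a constant $M$, depending only on $d$ and $p$, with the following property. For every $B>0$ there are $\Omega$ and $\phi$ as above and $f\in L^1\cap L^p(\bbR^d)$ such that $\lambda(\Gamma)\le1$, the generic multiplicities of $\grad\phi$ and $\Psi$ are at most $M$, and
\begin{equation}\label{failure}
\int_\Gamma|\hat f|\,d\lambda>B\,\|f\|_p .
\end{equation}
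One can require either that

{\rm(i)} $\Omega$ is a finite union of disjoint cubes and $\grad\phi(x)=x$ on $\Omega$,

\noindent or, if $d\ge5$, that

{\rm(ii)} $\Omega$ is bounded and connected.}
\medskip

\noindent(As in \cite{O2}, a map has generic multiplicity at most $M$ if almost every point of its target space has at most $M$ preimages.)

\medskip
\noindent{\bf Comments:}

\noindent(a) Since $\lambda(\Gamma)\le1$, \eqref{failure} rules out a uniform $L^p\to L^{q,\infty}(\lambda)$ estimate for every $q>1$. Now $16/11<3/2$. Thus, under the hypotheses of \cite{O2}, the Stein-Tomas estimate fails for all $d\ge5$ and the restriction conjecture fails for all $d\ge3$. The endpoints of both ranges tend to $2$ as $d\to\infty$, while the supremum of the $p$ for which those hypotheses suffice stays between $4/3$ and $16/11$.

\noindent(b) Vanishing curvature plays no role. In case (i) the surface is made of vertical translates of disjoint pieces of one paraboloid, its Gauss map is one-to-one, and $d\lambda=dx$.

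\noindent(c) It is conjectured that \eqref{restriction} holds uniformly for polynomials $\phi$ of bounded degree; see \cite{CKZ}, \cite{St}, and \cite{L} for partial results. The Theorem does not contradict this. It shows that a proof must use more about polynomials than the two multiplicity bounds which come from B\'ezout's theorem. We also do not decide what happens when $\Omega$ is convex, or when $4/3<p\le16/11$. This interval contains the Stein-Tomas endpoint for $d=4$.

\noindent(d) We cut the paraboloid into small caps and move them to random heights. The heights are biased by $k$ characters, each of strength $\beta$ and each modulated by a chirp. Roughly, the bias multiplies the restriction norm by $\exp(\beta^{(5p'-6)/2}k)$ and the expected multiplicity of $\Psi$ by $\exp(\beta^5k)$. For small $\beta$ the first factor wins when $p'<16/5$.

\noindent(e) The densities used for the heights are variants of Riesz products \cite{Z}. The idea of defeating a restriction estimate by planting arithmetic structure in a random set was used by Hambrook and {\L}aba \cite{HL} for fractal measures. Our way of passing from an expected multiplicity to a maximal one is the disjointness argument of Erd\H os and Tetali \cite{ET}.

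\begin{proof}[Proof of the Theorem in case {\rm(i)}]
Write $n=d-1$ and $e(t)=e^{2\pi it}$, and let $\bbT$ be the unit circle in $\mathbb C$ with normalized measure. Our $\hat f$ will be supported in a fixed ball, so by Young's inequality we may assume $p<2$. Then $r=p'$ satisfies $2<r<16/5$.

The letters $C$ and $c$ denote positive constants depending only on $d$ and $p$. We fix a small $\beta$, the reciprocal of an integer, depending only on $d$ and $p$. We then let $k\to\infty$ through the multiples of $\beta^{-2}$. All inequalities are asserted for $\beta$ small enough and, after that, $k$ large enough. Put
\begin{gather*}
L=\log(1/\beta),\qquad m=\beta^{-3},\qquad \kappa=\beta^2k,\\
N=\lceil e^{L^2\kappa}\rceil,\qquad P=N^{\beta},\qquad K=\lceil N^{L\beta^3}\rceil .
\end{gather*}
Note that $K^m\ge N^L$ and that $k$ is eventually smaller than any fixed positive power of $N$.

The number of $\nu\in\bbZ^k$ with $\sum|\nu_i|\le2d\kappa$ is at most $2^{2d\kappa}\binom{k+2d\kappa}{2d\kappa}\le e^{CL\kappa}$. A random choice therefore provides integers $\theta_1,\dots,\theta_k\in[1,N^{1/2}]$ with $\sum\nu_i\theta_i\ne0$ for every nonzero such $\nu$. Hence
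\begin{equation}\label{transfer}
\int_0^1F\big(e(\theta_1h),\dots,e(\theta_kh)\big)\,dh=\int_{\bbT^k}F(\zeta)\,d\zeta
\end{equation}
if $F$ is a polynomial of degree at most $2d\kappa$ in the $\zeta_i$ and $\bar\zeta_i$. For $\zeta\in\bbT^k$ and $I\subset\{1,\dots,k\}$ write $\zeta^I=\prod_{i\in I}\zeta_i$, and set
\begin{equation*}
W(\zeta)=\binom k\kappa^{-1}\Big|\sum_{|I|=\kappa}\zeta^I\Big|^2 .
\end{equation*}
Let $E$ be the function of period $1$ which equals $e(mx^2)$ on $[0,1]$. It has Lipschitz constant $4\pi m$. Van der Corput's lemma, and the Schwarz inequality with the weight $1+\nu^2/m^2$, give
\begin{equation}\label{chirp}
\sup_{\nu\in\bbZ}|\hat E(\nu)|\le Cm^{-1/2},\qquad \sum_{\nu\in\bbZ}|\hat E(\nu)|\le Cm^{1/2}.
\end{equation}
Given $\alpha_i\in\{0,\dots,N-1\}^n$ and $\omega_i\in[0,P]^n$, define for $a\in\bbZ^n$ and $h\in\bbR$
\begin{equation*}
\zeta_i(a,h)=E(\omega_i\cdot a/N)\,e(\alpha_i\cdot a/N+\theta_ih),\qquad w_a(h)=W\big(\zeta(a,h)\big).
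\end{equation*}
Each $w_a$ is nonnegative, has period $1$, and has mean $1$ by \eqref{transfer}.

We need bounds for the correlations of the $w_a$. A \emph{pattern} is a tuple $b=(b_1,\dots,b_j)$ of distinct points of $\bbZ^n$, with $2\le j\le d$ and $b_1=0$, such that all coordinates of the $b_l-b_{l'}$ are less than $N$ in absolute value. It is \emph{spread} if
\begin{equation*}
\Big|\sum_{l=2}^ju_l\,b_l/N\Big|\ge P^{-1/2}\,|u|\qquad\text{for all }u=(u_2,\dots,u_j)\in\bbR^{j-1}.
\end{equation*}
For $t\in\bbR^j$ put
\begin{equation*}
\rho_{b,t}(a)=\int_0^1\prod_{l=1}^jw_{a+b_l}(h+t_l)\,dh .
\end{equation*}
Let $\cA=\{1,\dots,N\}^n$. If $\cL$ is an affine subspace of $\bbR^n$, let $\cA(\cL)$ be the set of $a\in\cA$ such that $a/N$ is within $3/N$ of $\cL$.

\medskip
\noindent{\bf Lemma.} {\sl The $\alpha_i$ and $\omega_i$ can be chosen so that, for all patterns $b$ and all $t$,
\begin{equation}\label{supbound}
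\rho_{b,t}(a)\le P^{1/4}\qquad(a\in\cA),
\end{equation}
and so that, whenever $b$ is spread and $\dim\cL=j-1$,
\begin{equation}\label{meanbound}
\sum_{a\in\cA(\cL)}\rho_{b,t}(a)\le K^{1/3}N^{j-1}.
\end{equation}}

\noindent The Lemma is proved below. Fix $\alpha_i$ and $\omega_i$ as it provides.

For $a\in\cA$ let $Q_a$ be the open cube with center $a/N$ and side $c_0/N$, where $c_0$ is a small constant depending on $d$. Let $\Omega_a\supset Q_a$ be any pairwise disjoint open sets with $\Omega_a$ within $2/N$ of $a/N$. (For case (i) we take $\Omega_a=Q_a$. The extra freedom is for case (ii).) Let the $h_a$, $a\in\cA$, be independent random numbers, $h_a$ having density $w_a/K$ on $[0,K]$. On $\Omega=\bigcup\Omega_a$ define
\begin{equation}\label{phi}
\phi(y)=h_a+\tfrac12\big(|y|^2-|a/N|^2\big),\qquad y\in\Omega_a .
\end{equation}
Then $\grad\phi(y)=y$ and $d\lambda=dy$, so in case (i) $\lambda(\Gamma)\le1$.

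We show first that, with probability at least $1-1/N$, the generic multiplicity of $\Psi$ is at most $Cm$ for every choice of the $\Omega_a$. A \emph{test} consists of a pattern $b$, an affine subspace $\cL$ of dimension $j-1$, and, for $2\le l\le j$, vectors $z_l$ with $|z_l-b_l/N|\le5/N$ and numbers $t_l$ with $|t_l|\le2K$. Let $T_a$ be the set of $(u_2,\dots,u_j)$ for which some $y$ with $|y-a/N|\le2/N$ satisfies
\begin{equation*}
\big|u_l-t_l+y\cdot z_l-a\cdot b_l/N^2\big|\le N^{-2},\qquad 2\le l\le j .
\end{equation*}
We say that $a\in\cA(\cL)$ \emph{passes} the test if all the $a+b_l$ belong to $\cA$ and $(h_{a+b_l}-h_a)_{l\ge2}\in T_a$. This random vector has density at most $K^{1-j}\rho_{b,u}(a)$ at $u$, where we put $u_1=0$.

All the sets $T_a$ lie in one ball of radius $C/N$. So if $b$ is spread, \eqref{meanbound} shows that the expected number of points which pass is at most $CK^{-2/3}$. If $b$ is not spread, there is a unit vector $v$ with $|\sum v_lz_l|\le2P^{-1/2}$. Then $T_a$ has width at most $CP^{-1/2}/N$ in the direction $v$, and $|T_a|\le CP^{-1/2}N^{1-j}$. Since $\cA(\cL)$ has at most $CN^{j-1}$ elements, \eqref{supbound} bounds the expected number by $CK^{-1}P^{-1/4}$. In both cases it is at most $K^{-1/2}$.

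Each of the sets $\{a+b_1,\dots,a+b_j\}$ meets at most $d^2$ of these sets. So if $d^2m$ points pass, then some $m$ points pass for which these sets are pairwise disjoint. The corresponding $m$ events are independent. Hence the probability that $d^2m$ points pass is at most $K^{-m/2}\le N^{-L/2}$.

Choose a family of $N^C$ affine subspaces such that, inside the ball $|y|\le d$, every affine subspace lies within $1/N$ of a member of the same dimension. There are at most $N^C$ tests with $\cL$ in this family, $z_l\in N^{-3}\bbZ^n$, and $t_l\in N^{-3}\bbZ$. With probability at least $1-1/N$, each of them is passed by fewer than $d^2m$ points. Suppose that this is so.

Fix a value of $\Psi$. Its preimages have the form $x_l=y+z_l$, where $z_1=0$ and
\begin{equation}\label{system}
\phi(y+z_l)-\phi(y)=\tau_l,\qquad 2\le l\le d,
\end{equation}
the $z_l$ and $\tau_l$ being given. For almost every value, $z_2,\dots,z_d$ is a basis of $\bbR^n$. If $x_l\in\Omega_{a_l}$, $a=a_1$, and $b_l=a_l-a$, then \eqref{system} reads
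\begin{equation}\label{linear}
h_{a+b_l}-h_a+y\cdot z_l-a\cdot b_l/N^2=t_l,\qquad t_l=\tau_l-\tfrac12|z_l|^2+\tfrac12|b_l/N|^2 .
\end{equation}
Since $|z_l-b_l/N|\le4/N$, there are at most $C$ possibilities for $(b_1,\dots,b_d)$, and we fix one. By \eqref{linear}, $a$ then determines $y$.

Renumber $x_2,\dots,x_d$ so that $b_1,\dots,b_j$ are distinct and each $b_l$ with $l>j$ equals some $b_{l'}$ with $l'\le j$. For such a pair \eqref{linear} gives $y\cdot(z_l-z_{l'})=t_l-t_{l'}$, with $t_1=0$. These $d-j$ equations are linearly independent and do not involve $a$. They confine $y$ to a fixed affine subspace of dimension $j-1$. If $j=1$, there is thus at most one solution. If $j\ge2$ and there is a solution, then $|t_l|\le K+1$. We approximate the subspace by a member of our family and round $z_l$ and $t_l$, $l\le j$, to obtain one test which is passed by every $a$ that gives a solution. So there are at most $Cm$ solutions in all, as claimed.

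Next we construct $f$. Put
\begin{equation*}
s=\big\lfloor c_1\,\beta^{(5r-6)/2}\,k\big\rfloor ,
\end{equation*}
where $c_1\le1/2$ is a small constant depending only on $d$ and $p$. Since $r>2$, we have $s\le\kappa/2$. Let $\cS$ be the set of ordered pairs $(I,J)$ of disjoint $s$-element subsets of $\{1,\dots,k\}$, so that $|\cS|\ge(k/2s)^{2s}$. For $(I,J)\in\cS$, \eqref{transfer} gives
\begin{equation}\label{coefficient}
\int_0^1w_a(h)\,\zeta(a,h)^I\,\overline{\zeta(a,h)^J}\,dh=\binom{k-2s}{\kappa-s}\Big/\binom k\kappa=:\mu\ge(\beta^2/4)^s .
\end{equation}
Let $\theta_{IJ}=\sum_I\theta_i-\sum_J\theta_i$. These are distinct integers of absolute value at most $N$. Let $\alpha_{IJ}\in\{0,\dots,N-1\}^n$ be congruent to $\sum_I\alpha_i-\sum_J\alpha_i$ modulo $N$, and set
\begin{equation*}
\Phi_{IJ}(y,h)=e(\alpha_{IJ}\cdot y+\theta_{IJ}h)\prod_{i\in I}E(\omega_i\cdot y)\prod_{i\in J}\overline{E(\omega_i\cdot y)} .
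\end{equation*}
Then $\Phi_{IJ}(a/N,h)=\zeta(a,h)^I\overline{\zeta(a,h)^J}$, and $\Phi_{IJ}$ has Lipschitz constant at most $CN$.

Fix $\psi\in C_c^\infty(\bbR^d)$ equal to $1$ on $[-2,2]^d$, and define $f$ by $\hat f=\psi\sum_\cS\Phi_{IJ}$. By \eqref{chirp}, $\|f\|_1\le C|\cS|(Cm)^s$. Orthogonality in the variable $h$ gives $\|f\|_2\le C|\cS|^{1/2}$. Therefore
\begin{equation}\label{norm}
\|f\|_p\le\|f\|_1^{2/p-1}\|f\|_2^{2-2/p}\le C\,|\cS|^{1/p}\,(Cm)^{s(1-2/r)} .
\end{equation}
Consider
\begin{equation*}
X=\sum_{a\,:\,h_a\le1}\Re\int_{Q_a}\hat f\big(\gamma(y)\big)\,dy .
\end{equation*}
We have $\psi=1$ at the points $\gamma(y)$ which occur here. For $y\in Q_a$ the quotient $\Phi_{IJ}(\gamma(y))/\Phi_{IJ}(a/N,h_a)$ does not depend on $h_a$, and it is within $1/2$ of $1$ if $c_0$ is small. So \eqref{coefficient} yields
\begin{equation*}
\bbE X\ge c\,|\cS|\,\mu/K .
\end{equation*}
Since $|X|\le|\cS|$, the probability that $X\ge\bbE X/2$ is at least $c\mu/K$. This exceeds $1/N$, because $\mu\ge e^{-CL\kappa}$. We can therefore fix heights $h_a$ for which both $X\ge\bbE X/2$ and the multiplicity bound hold. With \eqref{norm} we obtain
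\begin{equation*}
\frac1{\|f\|_p}\int_\Gamma|\hat f|\,d\lambda\ \ge\ \frac cK\Big(|\cS|\,\mu^r\,(Cm)^{-s(r-2)}\Big)^{1/r}
\ \ge\ \frac cK\Big(c\,\frac{k^2}{s^2}\,\beta^{5r-6}\Big)^{s/r}.
\end{equation*}
If $c_1$ is small enough, the last expression is at least $ce^s/K$. Finally, $\log K\le L^3\beta^5k+1$, while $(5r-6)/2<5$ because $r<16/5$. So for small $\beta$ we have $e^s/K\to\infty$ as $k\to\infty$. This gives \eqref{failure}, and $M=C\beta^{-3}$ does not depend on $k$.
\end{proof}

\begin{proof}[Proof of the Lemma]
We first dominate $W$ by an average of Riesz products. Put $\beta_0=\beta\sqrt{1-\beta^2}$, so that $|\sqrt{1-\beta^2}+\beta\eta|^2=1+2\beta_0\Re\eta$ for $\eta\in\bbT$. The coefficient of $e(\kappa\vartheta)$ in $\prod_i\big(\sqrt{1-\beta^2}+\beta e(\vartheta)\zeta_i\big)$ is $\beta^\kappa(1-\beta^2)^{(k-\kappa)/2}\sum_{|I|=\kappa}\zeta^I$. Also $\binom k\kappa\beta^{2\kappa}(1-\beta^2)^{k-\kappa}$ is the largest term of a binomial distribution, and so is at least $1/(k+1)$. Parseval's identity then gives
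\begin{equation}\label{riesz}
W(\zeta)\le(k+1)\int_0^1\prod_{i=1}^k\Big(1+2\beta_0\Re\big(e(\vartheta)\zeta_i\big)\Big)\,d\vartheta .
\end{equation}
For $\xi\in\bbT^j$ let
\begin{equation}\label{U}
U(\xi)=\int_\bbT\prod_{l=1}^j\big(1+2\beta_0\Re(\eta\xi_l)\big)\,d\eta=\sum_{I,J}\beta_0^{2|I|}\,\xi^I\,\overline{\xi^J},
\end{equation}
where the sum is over the disjoint $I,J\subset\{1,\dots,j\}$ with $|I|=|J|$. Thus $|U-1|\le C\beta^2$. For a pattern $b$, $t,\vartheta\in\bbR^j$, and $y\in\bbR^n$, put
\begin{gather*}
\xi_{il}(y)=E\big(\omega_i\cdot(y+b_l/N)\big)\,e(\alpha_i\cdot b_l/N+\theta_it_l+\vartheta_l),\\
\Pi(y)=\Pi_{b,t,\vartheta}(y)=\prod_{i=1}^kU\big(\xi_{i1}(y),\dots,\xi_{ij}(y)\big).
\end{gather*}
Apply \eqref{transfer} to the integral defining $\rho_{b,t}(a)$, and then apply \eqref{riesz} to each of its $j$ factors. The factors $e(\alpha_i\cdot a/N)$ disappear in the integration over $\bbT^k$, and we get
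\begin{equation}\label{reduction}
\rho_{b,t}(a)\le(k+1)^d\int_{[0,1]^j}\Pi_{b,t,\vartheta}(a/N)\,d\vartheta .
\end{equation}
The function $\log\Pi$ is periodic in $t$ and $\vartheta$, and its Lipschitz constant in $(y,t,\vartheta)$ is at most $Ck(mP+N^{1/2})\le N$. So $\Pi$ changes by a bounded factor when these variables move by $C/N$.

We will find $\alpha_i$ and $\omega_i$ such that, for all $b$, $t$, and $\vartheta$,
\begin{equation}\label{G1}
\Pi(y)\le P^{1/8}\qquad(|y|\le2d),
\end{equation}
and such that, if $b$ is spread,
\begin{equation}\label{G3}
\int_0^1\Pi(y_0+\sigma v)\,d\sigma\le K^{1/4}\qquad(|y_0|\le d,\ |v|=1).
\end{equation}
Then \eqref{supbound} follows from \eqref{reduction} and \eqref{G1}. For \eqref{meanbound}, note that $\sum_{a\in\cA(\cL)}\Pi(a/N)$ is at most $CN^{j-1}$ times the integral of $\Pi$ over $\cL\cap\{|y|\le d\}$. Since $\dim\cL\ge1$, Fubini's theorem and \eqref{G3} bound this integral by $CK^{1/4}$.

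Choose all the $\alpha_i$ and $\omega_i$ independently and uniformly at random. Up to a bounded factor, it is enough to check \eqref{G1} and \eqref{G3} as $y,y_0,v,t,\vartheta$ run over $1/N$-nets. Including the choice of $b$, this leaves at most $N^C$ cases.

To prove \eqref{G1}, fix a case and fix the $\omega_i$. The factors $U_i$ of $\Pi(y)$ are then independent. The terms of \eqref{U} with $|I|=1$ have mean zero, since $b_l-b_{l'}\not\equiv0\pmod N$ for $l\ne l'$. So $\bbE U_i\le1+C\beta^4$. With $u=L/\beta$ we have $U_i^u\le1+u(U_i-1)+Cu^2\beta^4$, and hence
\begin{equation*}
\bbE\,\Pi(y)^u\le(1+CL^2\beta^2)^k\le N^C .
\end{equation*}
As $P^u=N^L$, the probability that $\Pi(y)>P^{1/9}$ is at most $N^{C-L/9}$. Summing over the cases, we see that the event $G$ on which \eqref{G1} holds has probability tending to $1$.

For \eqref{G3} we use the chirp. If $u=(0,u_2,\dots,u_j)$, set
\begin{equation*}
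V(u)=\sum_{I,J\ne\emptyset}\beta^{2|I|}\,\Big|\int_0^1\prod_{l\in I}E(x+u_l)\prod_{l\in J}\overline{E(x+u_l)}\,dx\Big| ,
\end{equation*}
the sum being over the pairs in \eqref{U}. Then $0\le V\le C\beta^2$, $V$ has Lipschitz constant at most $Cm$, and
\begin{equation}\label{blockmean}
\int_0^1U\big(\eta_1E(x+u_1),\dots,\eta_jE(x+u_j)\big)\,dx\le1+V(u)\qquad(\eta\in\bbT^j).
\end{equation}
We claim that
\begin{equation}\label{Vmean}
\int_{[0,1]^{j-1}}V(u)\,du\le CL\beta^5 .
\end{equation}
The phase of $E(x)\overline{E(x+u_2)}$ is linear on each of two intervals, so its integral is at most $C/(m\operatorname{dist}(u_2,\bbZ))$ in absolute value. The terms with $|I|=1$ thus contribute at most $C\beta^2m^{-1}\log m\le CL\beta^5$. If $|I|=2$, the mean square of the integral in the definition of $V$ is
\begin{equation*}
\sum_{\nu_1+\nu_2=\nu_3+\nu_4}|\hat E(\nu_1)\hat E(\nu_2)\hat E(\nu_3)\hat E(\nu_4)|^2\le C/m
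\end{equation*}
by \eqref{chirp}. These terms contribute at most $C\beta^{11/2}$, and the remaining ones at most $C\beta^6$. This proves \eqref{Vmean}.

We will consider periodic functions $\Theta$ of at most $m+d$ variables whose size and Lipschitz constant are bounded in terms of $\beta$. There is $D=D(\beta)$ such that each of them is uniformly within $\beta^6/2$ of its Fej\'er mean of order $D$. Call $v_1,\dots,v_h\in\bbR^n$ \emph{unrelated} if $|\sum\nu_lv_l|\ge P^{-1/2}$ for all nonzero $\nu\in\bbZ^h$ with $\max|\nu_l|\le D$. Since $|\bbE\,e(\omega_i\cdot v)|\le C/(P|v|)$, unrelated vectors satisfy
\begin{equation}\label{weyl}
\bbE\,\Theta(\omega_i\cdot v_1,\dots,\omega_i\cdot v_h)\le\int_{[0,1]^h}\Theta+\beta^6 .
\end{equation}
If $b$ is spread, then $b_2/N,\dots,b_j/N$ are unrelated.

For spread $b$ write $V_i=V(0,\omega_i\cdot b_2/N,\dots,\omega_i\cdot b_j/N)$. By \eqref{Vmean} and \eqref{weyl}, $\bbE V_i\le CL\beta^5$. Since $V_i\le C\beta^2$, it follows that
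\begin{equation*}
\bbE\exp\Big(\beta^{-2}\sum_iV_i\Big)\le(1+CL\beta^3)^k\le P .
\end{equation*}
Now $\log K\ge L\beta^2\log P$, so the probability that $\sum V_i>\frac19\log K$ is at most $P^{1-L/9}$. Moving $b/N$ by $P^{-2}$ changes $\sum V_i$ by at most $Ckm/P\le1$, and so only $P^C$ spread patterns need be checked. Thus, with probability tending to $1$,
\begin{equation}\label{G2}
\prod_i(1+V_i)\le K^{1/8}\qquad\text{for every spread }b .
\end{equation}

Fix a case of \eqref{G3} and put
\begin{equation*}
F(\sigma)=\Pi(y_0+\sigma v)\Big/\prod_i(1+V_i).
\end{equation*}
Suppose that $h\le m$ and that the vectors $b_2/N,\dots,b_j/N$, $y_0+\sigma_1v,\dots,y_0+\sigma_hv$ are unrelated. Condition on the $\alpha_i$, and apply \eqref{weyl} for each $i$ to
\begin{equation*}
\Theta(u_2,\dots,u_j,x_1,\dots,x_h)=\prod_{g=1}^h\frac{U\big(\eta_1E(x_g+u_1),\dots,\eta_jE(x_g+u_j)\big)}{1+V(u)},
\end{equation*}
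where $u_1=0$ and $\eta_l=e(\alpha_i\cdot b_l/N+\theta_it_l+\vartheta_l)$. This function has mean at most $1$ by \eqref{blockmean}. Therefore
\begin{equation}\label{generic}
\bbE\,F(\sigma_1)\cdots F(\sigma_h)\le(1+\beta^6)^k\le N .
\end{equation}
Given arbitrary $\sigma_1,\dots,\sigma_m\in[0,1]$, go through them in order. Keep $\sigma_g$ if $y_0+\sigma_gv$, the $b_l/N$ with $l\ge2$, and the vectors already kept are unrelated. A discarded $\sigma_g$ occurs with a nonzero integer coefficient in one of $C(\beta)$ possible relations. So it lies in a set of measure at most $C(\beta)P^{-1/2}$ which is determined by the kept ones. On $G$ we have $F\le P^{1/8}$. Using this for the discarded variables and \eqref{generic} for the kept ones, we get
\begin{equation*}
\bbE\Big[\chi_G\Big(\int_0^1F(\sigma)\,d\sigma\Big)^m\Big]\le N\big(1+C(\beta)P^{-3/8}\big)^m\le2N .
\end{equation*}
Hence the probability that $G$ occurs and $\int_0^1F>K^{1/9}$ is at most $2N^{1-L/9}$. Summing over the $N^C$ cases and using \eqref{G2}, we find that \eqref{G1} and \eqref{G3} both hold with probability tending to $1$.
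\end{proof}

\begin{proof}[Proof of the Theorem in case {\rm(ii)}]
Keep the heights $h_a$ and the function $f$. Put $g_a=h_a-|a/N|^2/2$, and let $\cD$ be the finite set of all differences $g_a-g_{a'}$. List $\cA$ so that consecutive points are at distance $1$. Join the cubes of consecutive points by pairwise disjoint simple polygonal arcs. Each arc is to meet the closed cubes only at its ends, to stay within $3/(2N)$ of both centers, and to contain a segment parallel to the first coordinate axis. Let $y^\nu$ be the midpoint of this segment on the $\nu$th arc. After a perturbation, the coordinates of all the $y^\nu$ are algebraically independent over $\mathbb Q(\cD)$.

Let $\varepsilon$ be small in terms of all these choices. The union $\Omega$ of the cubes and the $\varepsilon$-neighborhoods of the arcs is bounded and connected. Let $R_\nu$ be the open cylinder of radius $\varepsilon$ about the $\nu$th segment on which $|y_1-y^\nu_1|<\varepsilon$. We call it a \emph{ramp}. Removing the closed ramps from $\Omega$ leaves sets $\Omega_a$ of the kind allowed in case (i), and on these we define $\phi$ by \eqref{phi}. If $R_\nu$ leads from $\Omega_a$ to $\Omega_{a'}$ as $y_1$ increases, define $\phi$ on its closure in $\Omega$ by
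\begin{equation*}
\phi(y)=\tfrac12|y|^2+g_a+(g_{a'}-g_a)\,S\Big(\frac{y_1-y_1^\nu}\varepsilon\Big),\qquad S(t)=\frac{1+t}2+\frac{\sin\pi t}{2\pi}.
\end{equation*}
Then $\phi$ is $C^{(2)}$, and \eqref{failure} still holds. Also $\lambda(\Gamma)\le1$ for small $\varepsilon$, since $\lambda(\gamma(R_\nu))\le C\varepsilon^n(K\varepsilon^{-2})^{1/(d+1)}$.

Let $\mathcal V$ be the span of the functions $1$, $y_1$, $\cos(\pi y_1/\varepsilon)$, and $\sin(\pi y_1/\varepsilon)$. By Rolle's theorem, a nonzero element of $\mathcal V$ has at most three zeros in an open interval of length $2\varepsilon$. On each ramp $\phi-|y|^2/2$ belongs to $\mathcal V$, and its coefficient of $y_1$ lies in $(2\varepsilon)^{-1}\cD$. The ramps have disjoint projections on the coordinates $y_2,\dots,y_n$, which $\grad\phi$ preserves. It follows that $\grad\phi$ has multiplicity at most $4$.

To treat $\Psi$, observe that a set of the form
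\begin{equation}\label{planes}
\{y:\ y\cdot v\in t+t'\cD\},\qquad v\ne0,\quad t,t'\in\bbR,
\end{equation}
meets at most $n+1$ ramps. For suppose that $n+2$ ramps contain points $\tilde y^\nu$ with $\tilde y^\nu\cdot v=t+t'\delta_\nu$ and $\delta_\nu\in\cD$. If the $\delta_\nu$ are all equal, the determinant formed from $n+1$ of the rows $(1,\tilde y^\nu)$ vanishes. If not, the determinant with rows $(1,\tilde y^\nu,\delta_\nu)$ vanishes. With $y^\nu$ in place of $\tilde y^\nu$, none of these finitely many determinants is zero. This is a contradiction when $\varepsilon$ is small.

Fix a value of $\Psi$ and consider \eqref{system}. By Sard's theorem, and because $\Psi$ takes null sets to null sets, we may assume that the solutions are isolated and that none has a point $x_l$ on the boundary of a ramp. As before, $z_2,\dots,z_d$ is a basis. The solutions with no point in a ramp were counted in case (i). Suppose then that $x_l\in R_\nu$. There are three possibilities.

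If some $x_{l'}$ lies in a different ramp $R_{\nu'}$, then $y^\nu-y^{\nu'}$ is within $C\varepsilon$ of $z_l-z_{l'}$. These differences are distinct, so $l$ and $l'$ determine $\nu$.

If two points $x_{l'}$ and $x_{l''}$ lie outside the ramps, the known value of $\phi(x_{l'})-\phi(x_{l''})$ places $x_l$ in a set \eqref{planes} with $v=z_{l'}-z_{l''}$.

Otherwise at least $d-1\ge4$ of the points lie in $R_\nu$. For four of them, choose real coefficients $u_g$, not all zero, with $\sum u_g=0$ and $\sum u_g\,e\big(z_{g,1}/(2\varepsilon)\big)=0$. The trigonometric terms then cancel in $\sum u_g\phi(x_g)$. The known value of this sum places $x_l$ in a set \eqref{planes} with $v=\sum u_gz_g\ne0$.

In the last two cases the set \eqref{planes} depends only on the value of $\Psi$ and on the indices involved. So at most $C$ pairs $(\nu,l)$ occur. For each of them, every $x_{l'}$ is confined to a ball of radius $C\varepsilon$, and there are at most $C$ ways to assign the points to the ramps and the sets $\Omega_a$. For a fixed assignment, \eqref{system} expresses each $y\cdot z_{l'}$, and hence each coordinate of $y$, as a fixed element of $\mathcal V$ evaluated at $y_1$. The first coordinate shows that $y_1$ is a zero of an element of $\mathcal V$ in a fixed open interval of length $2\varepsilon$. If there is a solution, this element is not identically zero, since the solutions are isolated. So each assignment gives at most three solutions, and the generic multiplicity of $\Psi$ is again at most $Cm$.
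\end{proof}

\end{document}
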